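# Identifiability of the structured coalescent with recombination from one diploid genome

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coalescence time of two genes underlies widely used methods for inferring population history from one diploid genome. Its distribution cannot separate population structure from changes in population size, because every subdivided population has a randomly mating counterpart with the same distribution. Whether linkage along the genome removes this ambiguity has been examined only for particular models. In this paper, we show that it removes the ambiguity completely. We allow any finite number of demes, with time-varying sizes, time-varying asymmetric migration, splits, mergers and admixture pulses. The law of the heterozygous sites of one individual, on a segment of any positive length, determines all of these for every deme that an ancestor can occupy. No genericity assumption is needed. The proof rests on a closed-form asymptotic formula, valid for large recombination rates, for the probability that distant loci coalesce in the same event. We also show that two loci always suffice to detect subdivision, whereas no fixed number of loci suffices to identify it.

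## 1. Introduction

The two chromosomes of a diploid individual find common ancestors at many different times along their length, and these times carry information about the population in which the ancestors lived. Since the work of Li and Durbin (2011), it has become routine to convert them into a history of population size. Any such analysis presupposes *identifiability*: different histories should give different distributions of the data. For a randomly mating, or panmictic, population this question is well understood. The law of the pairwise coalescence time determines the size history. The allele frequency spectrum does not in general [Myers, Fefferman and Patterson (2008)], although it does within the usual piecewise-defined families [Bhaskar and Song (2014)].

Much less is known for subdivided populations. Kim et al. (2015, Section 6.1) list as an open problem the estimation of histories in which subpopulations split, merge and exchange migrants, and they point out that identifiability is already at issue. Mazet et al. (2016) showed how serious the obstacle is at one locus. Whatever the structure, some panmictic history gives exactly the same law of the pairwise coalescence time. An inferred bottleneck may therefore be nothing more than a change in gene flow.

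The positive results that we know of concern restricted families of models. Mazet, Rodríguez and Chikhi (2015) separate the symmetric island model from a single change in size, and Grusea et al. (2019) separate it from general size changes by using three genes. Kim et al. (2019) give algorithms and exponential lower bounds for subpopulations of piecewise constant size without continuous migration. These works use independent loci. Closest to ours is the work of Cousins, Scally and Durbin (2025), who use linkage. They consider a population that splits in two and later rejoins, in the sequentially Markov approximation. They show numerically that the dependence between neighboring coalescence times differs from that in the matching panmictic model. To our knowledge, it has remained open whether linkage always reveals structure, and whether it determines what the structure is.

In this paper, we answer both questions for the exact coalescent with recombination. The method comes from Jenkins and Song (2010), who expanded the two-locus sampling distribution of a panmictic population in inverse powers of the recombination rate. Order by order, their coupled equations become a strict recursion in the number of gametes that carry both loci. Unwrapping the recursion gives a universal formula in terms of one-locus quantities. Bhaskar and Song (2012) extended the expansion to many loci, and Lambert, Miró Pina and Schertzer (2021) found the leading-order stationary probability of every pattern of linkage in a panmictic population. We apply the idea to the forward equation of a subdivided population, and to an event whose probability first appears at second order: that two distant loci have the same coalescence time. Such loci must coalesce in the same deme, so these ties compare demes that we cannot observe.

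### Main results

Let $T(x)$ be the coalescence time of the two sampled chromosomes at position $x$. Consider two groups of loci separated by a recombination distance $R$. In Section 3, we show that, as $R\to\infty$, the joint density of the times and demes of their coalescences is asymptotically the product of the two marginal densities, multiplied by
$$
\frac{2\lambda_i(t)}{R^2}
$$
for each event that the groups share. Here $t$ is the time of that event and $\lambda_i(t)$ is the coalescence rate in its deme. As a first consequence, subdivision always makes distant ties strictly more likely than they are in the matching panmictic model.

In Section 4, we deduce our main theorem. The law of the heterozygous sites of one individual determines the number of ancestral demes at each time, their sizes, the migration rates and admixture proportions between them, and the recombination rate. The individual is sampled from one deme, and all other demes may be unsampled. We extend the theorem to several individuals, and we show that it fails if the number of loci examined jointly is bounded.

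These are statements about exact distributions. They settle the identifiability question, but they do not bound the amount of data needed, and that part of the problem of Kim et al. (2015) is not addressed here.

## 2. Preliminaries

This section describes the structured coalescent [Notohara (1990)] and its version with recombination [Hudson (1983)]. Time runs backward. Its unit is chosen so that each lineage mutates at rate $1/2$ per unit of sequence length. Probability distributions are written as row vectors.

### 2.1. Demographic models and the one-locus process

**Definition 2.1 (Model).** A model consists of the following.

- Times $0=\tau_0<\tau_1<\cdots$, finitely many in each bounded interval, which divide $[0,\infty)$ into epochs.
- For each epoch, a finite set of demes, with coalescence rates $\lambda_i(t)>0$ and migration rates $m_{ij}(t)\ge0$ that are continuous on the closure of the epoch.
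- For each $k\ge1$, a stochastic matrix, called a *pulse*, from the demes of the epoch ending at $\tau_k$ to those of the epoch starting there.
- A sampled deme $o$ in the first epoch, and a recombination rate $\rho>0$ per unit length.

Lineages migrate independently at the rates $m_{ij}$, and they jump independently at each pulse. Each pair of lineages in deme $i$ merges at rate $\lambda_i$, so the size of the deme is proportional to $1/\lambda_i$. Splits, mergers and admixture events are all pulses.

Let $P(s,t)$ be the transition matrix of one lineage. The set of *ancestral demes* at time $t$ is $D_t=\{i:P_{oi}(0,t)>0\}$, and deme indices at time $t$ range over this set. We call $t>0$ *regular* if it is interior to an epoch and $D_u$ is constant for $u$ near $t$. Within an epoch $D_t$ can only grow, so each bounded interval contains finitely many irregular times. When two models are compared, "regular" means regular for both.

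**Definition 2.2 (Equivalence).** Two models, the second marked by tildes, are equivalent if $\rho=\tilde\rho$ and there are bijections $\varphi_t:D_t\to\tilde D_t$, for $t=0$ and for all regular $t$, such that
$$
\tilde\lambda_{\varphi_t(l)}(t)=\lambda_l(t),\qquad \tilde P_{\varphi_s(i),\varphi_t(l)}(s,t)=P_{il}(s,t)\qquad(s<t).
$$

Since $P(s,t)$ is close to the identity when $s$ and $t$ are near the same regular time, $\varphi_t$ is constant on each interval of regular times. It therefore matches the migration rates and the pulses as well. Equivalent models differ only in the names of their demes and in demes that no lineage can reach, so they generate the same genealogies.

Let $H_{il}(s,t)$ be the probability that two distinct lineages, both in deme $i$ at time $s$, are still distinct and both in deme $l$ at time $t$. If $\Lambda$ bounds the coalescence rates on $[s,t]$, comparison with two independent lineages gives
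$$
e^{-\Lambda(t-s)}P_{il}(s,t)^2\le H_{il}(s,t)\le P_{il}(s,t)^2. \tag{2.1}
$$
Let $p_{ij}(t)$ be the probability that two lineages started in $o$ are distinct at time $t$ and lie in $i$ and $j$, respectively. Their coalescence time has survival function and density
$$
S(t)=\sum_{i,j}p_{ij}(t),\qquad f(t)=\sum_i\lambda_i(t)p_{ii}(t). \tag{2.2}
$$
We assume that its mean is finite. The panmictic model with coalescence rate $f/S$ has the same $S$, which is the ambiguity described in the Introduction.

### 2.2. The process for several loci

Let $X\subset\mathbb R$ be a finite set of loci. A *state* is a partition of the set $X\times\{1,2\}$ of gene copies into lineages, with a deme for each lineage. The initial state has the two lineages $X\times\{1\}$ and $X\times\{2\}$, both in $o$. Lineages move and merge as above. In addition, for consecutive loci $x<x'$, a lineage that carries copies on both sides of the gap $(x,x')$ splits there at rate $\rho(x'-x)$. Both parts remain in its deme. We write $\Pi^X_{s,t}$ for the transition matrix of this finite Markov chain.

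A locus has *coalesced* when its two copies lie in one lineage, and $T(x)$ is the time at which this happens. A coalesced locus stays coalesced. The chains are consistent under restriction to subsets of loci, so they define a stationary process $(T(x))_{x\in\mathbb R}$.

If no recombination occurs between $x$ and $y$ before time $T(x)$, then $T(y)=T(x)$. Hence $\mathbb P(T(x)\ne T(y))\le2\rho|x-y|\,\mathbb ET(0)$. It follows that $T$ is continuous in $L^1$ and has a measurable version with locally integrable paths. Under the infinite-sites model, the heterozygous sites of the individual form a point process $\Xi$ which, given $T$, is Poisson with intensity $T(x)\,dx$.

**Definition 2.3 (Pattern).** A pattern on $X$ is a map $\mathbf t$ from $X$ to the regular times. Let $s_1<\cdots<s_k$ be its distinct values, and put $V_a=\mathbf t^{-1}(s_a)$. A *labeling* $\mathbf i$ chooses a deme $\mathbf i(s_a)\in D_{s_a}$ for each $a$. We define $q_X(\mathbf t,\mathbf i)\,ds_1\cdots ds_k$ as the probability that, for each $a$, the loci of $V_a$ coalesce in a single event, in deme $\mathbf i(s_a)$ and during $ds_a$. We put $q_X(\mathbf t)=\sum_{\mathbf i}q_X(\mathbf t,\mathbf i)$.

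Call a state $\sigma_a$ *admissible* at $s_a$ if its coalesced loci are exactly $V_1\cup\cdots\cup V_{a-1}$, and it has two lineages in deme $\mathbf i(s_a)$ whose merger would make exactly the loci of $V_a$ coalesce. This pair of lineages is unique. Let $\sigma_a^+$ be the state after the merger, let $\sigma_0^+$ be the initial state, and put $s_0=0$. By the Markov property,
$$
q_X(\mathbf t,\mathbf i)=\sum_{\sigma_1,\ldots,\sigma_k\ \mathrm{admissible}}\ \prod_{a=1}^k\Pi^X_{s_{a-1},s_a}(\sigma_{a-1}^+,\sigma_a)\,\lambda_{\mathbf i(s_a)}(s_a). \tag{2.3}
$$

We will use two consequences of (2.3). First, $q_X(\mathbf t)$ is continuous in $s_1,\ldots,s_k$. It is the density of $(T(x))_{x\in X}$ on the set of vectors with the prescribed ties and ordering, so the law of that vector determines it at every pattern. Second, the forward equation for $\Pi^X$ is linear, with coefficients that are affine in the gaps between loci. Hence $q_X(\mathbf t,\mathbf i)$ extends to an entire function of the gaps.

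## 3. Asymptotic formulas for distant loci

Let $X$ and $Y$ be finite sets of loci. We keep the gaps within each set fixed and translate $Y$ to the right, so that $R=\rho(\min Y-\max X)$ tends to infinity.

A state for $X\cup Y$ can be written as $(\xi,\eta,M)$. Here $\xi$ and $\eta$ are its restrictions to $X$ and $Y$, and $M$ is the partial matching that records which lineages of $\xi$ and $\eta$ are parts of the same lineage. We call the elements of $M$ *links*, and we write $\lambda_e$ for the coalescence rate in the deme of a link $e$.

**Lemma 3.1.** *Let $s$ be zero or regular, and let $t>s$ be regular. For any two states,*
$$
\lim_{R\to\infty}R^{|M|}\,\Pi^{X\cup Y}_{s,t}\big((\xi_0,\eta_0,M_0),(\xi,\eta,M)\big)=\Pi^X_{s,t}(\xi_0,\xi)\,\Pi^Y_{s,t}(\eta_0,\eta)\prod_{e\in M}\lambda_e(t).
$$

A coalescence shared by the two groups requires two links. This leads to the following formula.

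**Theorem 3.1.** *Fix a pattern $\mathbf t$ on $X\cup Y$ and a labeling $\mathbf i$, and let $J=\mathbf t(X)\cap\mathbf t(Y)$. Then*
$$
\lim_{R\to\infty}R^{2|J|}q_{X\cup Y}(\mathbf t,\mathbf i)=q_X(\mathbf t,\mathbf i)\,q_Y(\mathbf t,\mathbf i)\prod_{s\in J}2\lambda_{\mathbf i(s)}(s), \tag{3.1}
$$
*where on the right $\mathbf t$ and $\mathbf i$ are restricted to $X$ and to $Y$.*

Theorem 3.1 is derived from Lemma 3.1 in Section 5.1, and the lemma is proved in Section 5.2. Formula (3.1) is universal in the sense of Jenkins and Song (2010): migration and pulses enter only through the two marginal densities.

The case of two loci already separates structure from size change. Let $g_R(t)\,dt$ be the probability that two loci at recombination distance $R$ coalesce in the same event during $dt$.

**Theorem 3.2.** *At every regular time $t$,*
$$
\lim_{R\to\infty}R^2g_R(t)=2\sum_{i\in D_t}\lambda_i(t)^3p_{ii}(t)^2\ \ge\ \frac{2f(t)^3}{S(t)}, \tag{3.2}
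$$
*with equality if and only if $D_t$ consists of one deme.*

The proof is in Section 5.3. The right-hand side of (3.2) is the value for the matching panmictic model. For example, suppose that a single deme divides evenly at time $\tau$ into two isolated demes with coalescence rate $\lambda$. While they remain isolated, the ratio of the two sides is $(1+e^{\lambda(t-\tau)})/2$.

We need one more limit. Consider two loci at recombination distance $r$, and regular times $s<t$. Let $k_r(s,i;t,l)$ be the density (2.3) for the left locus to coalesce at $s$ in deme $i$ and the right locus at $t$ in deme $l$. This is an entire function of $r$. For large positive $r$ the states without links dominate. In the opposite direction, the histories that keep both links dominate.

**Proposition 3.1.** *Let $W$ and $W'$ be the paths of two independent lineages started in $o$, and put*
$$
w_i(s)=\mathbb E\Big[\exp\Big(-\int_0^s\big\{\lambda_{W_u}(u)+\lambda_{W'_u}(u)+\lambda_{W_u}(u)\mathbf 1_{W_u=W'_u}\big\}\,du\Big);\ W_s=W'_s=i\Big].
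$$
*Then*
$$
\lim_{r\to-\infty}e^{2rs}k_r(s,i;t,l)=-\lambda_i(s)\,w_i(s)\,H_{il}(s,t)\,\lambda_l(t). \tag{3.3}
$$

The proof is in Section 5.4. Note that $w_i(s)>0$ for $i\in D_s$, so the limit is nonzero when summed over $i$ and $l$. Regard the observable density $\sum_{i,l}k_{\rho x}(s,i;t,l)$ as an entire function of the physical gap $x$. Its exponential growth rate as $x\to-\infty$ is then exactly $2\rho s$. Thus *the two-locus laws determine $\rho$*. By Theorem 3.2, they also determine the regular times at which the ancestral population was subdivided.

## 4. Identifiability of the model

We now combine many closely linked pairs of loci, placed far from one another. Each pair will act as an edge of a graph, and each tie as a vertex.

**Definition 4.1 (Graph sums).** Let $\mathcal C$ be a finite set of colors. A *weighted graph* $\Gamma$ is a finite set of vertices, each with a color and a weight $\alpha>0$, together with a symmetric real matrix $K$ that vanishes on pairs of the same color. It is *reduced* if $K$ has no zero row and no two vertices of the same color have the same row.

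A *test graph* $G$ is a finite colored multigraph without isolated vertices in which adjacent vertices have different colors. We define
$$
Z(G,\Gamma)=\sum_\psi\ \prod_{v\in V(G)}\alpha(\psi(v))\prod_{uv\in E(G)}K(\psi(u),\psi(v)),
$$
where $\psi$ ranges over the color-preserving maps from $V(G)$ to the vertices of $\Gamma$.

Given a model and a finite set $\mathcal C$ of regular times, let $\Gamma_{\mathcal C}$ have a vertex $(t,i)$ of color $t$ for each $t\in\mathcal C$ and $i\in D_t$. Its weights are
$$
\alpha(t,i)=\frac1{\lambda_i(t)},\qquad K\big((s,i),(t,l)\big)=\lambda_i(s)^2\,w_i(s)\,H_{il}(s,t)\,\lambda_l(t)^2\quad(s<t). \tag{4.1}
$$

**Proposition 4.1.** *If two models have the same densities $q_X(\mathbf t)$ for all $X$ and $\mathbf t$, then $\rho=\tilde\rho$, and $Z(G,\Gamma_{\mathcal C})=Z(G,\tilde\Gamma_{\mathcal C})$ for all $\mathcal C$ and all test graphs $G$.*

The next lemma is a colored version of a theorem of Lovász (2006). We include a short proof by sampling, in the spirit of Borgs, Chayes and Lovász (2010).

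**Lemma 4.1.** *If $\Gamma$ and $\tilde\Gamma$ are reduced and $Z(G,\Gamma)=Z(G,\tilde\Gamma)$ for every test graph $G$, then some bijection between their vertices preserves colors, weights and $K$.*

These two statements lead to our main result.

**Theorem 4.1.** *Let $L>0$. Two models give the same law of $\Xi$ on $[0,L]$ if and only if they are equivalent. If they are not equivalent, their laws of $\Xi$ on $[0,\infty)$ are mutually singular.*

Proposition 4.1, Theorem 4.1 and Lemma 4.1 are proved in Sections 5.5, 5.6 and 5.7. Neither the number of demes nor the times of the pulses are assumed known. Demes may have equal sizes, so symmetric island and stepping-stone models are covered.

For $n$ individuals sampled from demes $o_1,\ldots,o_n$, let $D_t$ be the set of demes that can be reached from at least one $o_a$. In Definition 2.2 we then also require $\varphi_0(o_a)=\tilde o_a$ for each $a$. We assume that the two chromosomes of each individual have a finite mean coalescence time.

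**Theorem 4.2.** *The joint law of the heterozygous sites of the $n$ individuals on $[0,L]$ determines the model up to equivalence.*

Our argument uses arbitrarily many loci jointly. The last result shows that this cannot be avoided.

**Proposition 4.2.** *For every $k$, there are two inequivalent models, with constant rates and no pulses, under which $(T(x_1),\ldots,T(x_k))$ has the same law for all $x_1,\ldots,x_k$.*

These two results are proved in Sections 5.8 and 5.9.

## 5. Proofs of main results

Below, $C$ denotes a constant that may change from line to line and does not depend on $R$. We take $R\ge1$.

### 5.1. Proof of Theorem 3.1

Apply (2.3) to $X\cup Y$, and write $\sigma_a=(\xi_a,\eta_a,M_a)$. The sum is finite, and its index set does not depend on $R$. By Lemma 3.1, each term is $O(R^{-\sum_a|M_a|})$.

If $s_a\in J$, each of the two merging lineages carries copies from both $X$ and $Y$, so $|M_a|\ge2$. After multiplication by $R^{2|J|}$, a term can therefore survive only if $|M_a|=2$ for $s_a\in J$ and $M_a=\varnothing$ for all other $a$.

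To evaluate these terms, abbreviate $\lambda=\lambda_{\mathbf i(s_a)}(s_a)$ and
$$
\Pi^X_a=\Pi^X_{s_{a-1},s_a}(\xi^+_{a-1},\xi_a),\qquad \Pi^Y_a=\Pi^Y_{s_{a-1},s_a}(\eta^+_{a-1},\eta_a).
$$
The limit in Lemma 3.1 does not depend on the links of the starting state $\sigma_{a-1}^+$. There are two cases.

Suppose that $s_a\in J$. A state with two links is admissible exactly when $\xi_a$ and $\eta_a$ are admissible for $X$ and $Y$, and $M_a$ matches the merging pair of $\xi_a$ with that of $\eta_a$. There are two such matchings, and both give the same $(\xi_a^+,\eta_a^+)$. Together they contribute
$$
2\,\Pi^X_a\,\Pi^Y_a\,\lambda^2\cdot\lambda=2\lambda\,(\Pi^X_a\lambda)(\Pi^Y_a\lambda).
$$

Suppose instead that $s_a$ belongs to $\mathbf t(X)$ only. A state without links is admissible exactly when $\xi_a$ is admissible for $X$ and $\eta_a$ has the required set of coalesced loci. Then $\eta_a^+=\eta_a$, and the contribution is $(\Pi^X_a\lambda)\Pi^Y_a$. Times that belong to $\mathbf t(Y)$ only are treated symmetrically.

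The limit is thus the product of $\prod_{s\in J}2\lambda_{\mathbf i(s)}(s)$, a sum over $(\xi_a)$ and a sum over $(\eta_a)$. The sum over $(\xi_a)$ is (2.3) for $X$, with extra summations at the times that belong to $Y$ only. At those times the condition on coalesced loci holds automatically, because the set of coalesced loci never shrinks. The Chapman–Kolmogorov equation removes the extra summations and leaves $q_X(\mathbf t,\mathbf i)$. The same argument applies to $Y$, which proves (3.1).

### 5.2. Proof of Lemma 3.1

Within an epoch, the transitions are of three kinds.

1. A lineage carrying only $X$-copies merges with one carrying only $Y$-copies. This adds a link $e$, at rate $\lambda_e$, and leaves $\xi$ and $\eta$ unchanged.
2. A lineage splits in the gap between $X$ and $Y$. This removes a link, at rate $R$ per link, and leaves $\xi$ and $\eta$ unchanged.
3. All other transitions have rates that do not depend on $R$, and they do not increase $|M|$.

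Pulses do not change $|M|$. Let $\pi_u$ be the law at time $u\in[s,t]$ of the chain started from $(\xi_0,\eta_0,M_0)$ at time $s$.

We first bound the number of links. Put $\beta_c(u)=\mathbb E\binom{|M_u|}{c}$, so that $\beta_0=1$. Let $b$ bound the total rate of transitions of the first kind on $[s,t]$. Since $\binom{n+1}c-\binom nc=\binom n{c-1}$ and $n\binom{n-1}{c-1}=c\binom nc$, we have
$$
\beta_c'\le-cR\beta_c+b\beta_{c-1}.
$$
Induction on $c$ gives
$$
\mathbb P(|M_u|\ge c)\le\beta_c(u)\le C\big(R^{-c}+e^{-R(u-s)/2}\big). \tag{5.1}
$$
Choose an interval $I=[t-\delta,t]$ of regular times with $t-\delta>s$. On $I$, the bound (5.1) is $O(R^{-c})$.

Next, consider the marginal law $\bar\pi_u$ of $(\xi,\eta)$. From a state without links, $\xi$ and $\eta$ jump at the rates of two independent chains. From any state, their total jump rate is at most $C$. Thus $\bar\pi_u$ satisfies the forward equation of the independent pair, up to an error of $\ell^1$ norm at most $C\beta_1(u)$. At a pulse time $\tau\in(s,t)$, the corresponding error is at most $2\beta_1(\tau)$. Stochastic matrices contract the $\ell^1$ norm, so the accumulated error is at most
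$$
C\int_s^t\beta_1(u)\,du+2\sum_\tau\beta_1(\tau)=O(1/R).
$$

Now fix $\xi$ and $\eta$, and put $y_u(M)=R^{|M|}\pi_u(\xi,\eta,M)$. By (5.1), these functions are bounded on $I$ uniformly in $R$. By (5.1) and the last estimate,
$$
y_u(\varnothing)\to\Pi^X_{s,u}(\xi_0,\xi)\,\Pi^Y_{s,u}(\eta_0,\eta)\quad\text{uniformly on } I. \tag{5.2}
$$

Let $|M|=c\ge1$. On $I$, the forward equation reads
$$
\frac d{du}\pi_u(\xi,\eta,M)=-cR\,\pi_u(\xi,\eta,M)+\sum_{e\in M}\lambda_e(u)\,\pi_u(\xi,\eta,M\setminus e)+O(R^{-c}).
$$
The remainder has three parts. The inflow of the second kind comes from states with $c+1$ links, and it is $R\cdot O(R^{-c-1})$. The inflow of the third kind comes at a bounded rate from states with at least $c$ links. The outflow of the first and third kinds also has a bounded rate. Solving the equation, we obtain
$$
y_u(M)=e^{-cR(u-t+\delta)}y_{t-\delta}(M)+\int_{t-\delta}^uRe^{-cR(u-v)}\sum_{e\in M}\lambda_e(v)\,y_v(M\setminus e)\,dv+O(1/R).
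$$
The kernel $Re^{-cR(u-v)}$ concentrates at $v=u$, with mass tending to $1/c$. By induction on $c$, each $y(M)$ converges uniformly on compact subsets of $(t-\delta,t]$ to a continuous limit $y^\infty(M)$, and
$$
y^\infty_t(M)=\frac1c\sum_{e\in M}\lambda_e(t)\,y^\infty_t(M\setminus e). \tag{5.3}
$$
This is a strict recursion in the number of links, and we unwrap it as in Jenkins and Song (2010). Each of the $c!$ orders of removing the links contributes $y_t^\infty(\varnothing)\prod_{e\in M}\lambda_e(t)/c!$. Together with (5.2), this proves the lemma.

### 5.3. Proof of Theorem 3.2

For a single locus, the density of coalescing at time $t$ in deme $i$ is $\lambda_i(t)p_{ii}(t)$. Apply Theorem 3.1 to two single loci and sum over $i$. This gives the limit in (3.2). If $|D_t|=1$, equality in (3.2) follows from (2.2).

Suppose that $|D_t|\ge2$, and let $\mathbf v=P_{o\cdot}(0,t)$. Run two independent lineages, and mark the first time at which they would have coalesced. Decomposing according to the time and deme of the mark, we find that the matrix $p=(p_{ij}(t))$ satisfies
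$$
p=\mathbf v^{\top}\mathbf v-\Omega,\qquad \Omega=\int_0^t\sum_{k\in D_u}\lambda_k(u)\,p_{kk}(u)\,P_{k\cdot}(u,t)^{\top}P_{k\cdot}(u,t)\,du.
$$
The integrand is positive semidefinite. By (2.1), $p_{kk}(u)=H_{ok}(0,u)>0$ for $k\in D_u$. For $u$ near $t$, we have $D_u=D_t$ and $P(u,t)$ is invertible. Hence $\Omega$ is positive definite.

For $i\ne j$, choose a nonzero vector $\mathbf x$ that is supported on $\{i,j\}$ and orthogonal to $\mathbf v$. Then $\mathbf xp\mathbf x^\top=-\mathbf x\Omega\mathbf x^\top<0$. The corresponding symmetric $2\times2$ submatrix of $p$ has a positive diagonal, so its determinant must be negative. Thus $p_{ij}>\sqrt{p_{ii}p_{jj}}$, and therefore
$$
S(t)>\Big(\sum_i\sqrt{p_{ii}}\Big)^2.
$$
Hölder's inequality now gives
$$
f(t)^3=\Big(\sum_i(\lambda_i^3p_{ii}^2)^{1/3}(\sqrt{p_{ii}})^{2/3}\Big)^3\le\Big(\sum_i\lambda_i^3p_{ii}^2\Big)\Big(\sum_i\sqrt{p_{ii}}\Big)^2<S(t)\sum_i\lambda_i^3p_{ii}^2,
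$$
as required.

### 5.4. Proof of Proposition 3.1

Call the loci $x<y$. While neither has coalesced, a state is a pair $(z,M)$. Here $z$ lists the demes of the four copies, and $M$ is the set of links between copies of $x$ and copies of $y$. Let $\pi_u$ be the vector of probabilities of these states. Within an epoch,
$$
\pi_u'=\pi_u\big(rA+B(u)\big),
$$
where $A$ removes each link at rate one. The matrix $B(u)$ describes migration and mergers, with killing when a locus coalesces.

We use the linkage disequilibrium coordinates of Hill and Robertson (1968), in the form
$$
d_{z,M}=\sum_{M'\subseteq M}(-1)^{|M\setminus M'|}\delta_{z,M'},
$$
where the $\delta_{z,M}$ are the unit vectors. Then $d_{z,M}A=-|M|\,d_{z,M}$ and $\delta_{z,M}=\sum_{M'\subseteq M}d_{z,M'}$.

It follows that $U_r(h)=e^{rh(A+2\,\mathrm{Id})}$ is bounded uniformly in $r\le0$ and $h\ge0$. For $h>0$, it converges as $r\to-\infty$ to the projection $\Theta$ defined by
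$$
\delta_{z,M}\Theta=d_{z,M}\ \text{ if }|M|=2,\qquad \delta_{z,M}\Theta=0\ \text{ otherwise}.
$$

Put $\nu_u=e^{2ru}\pi_u$. In an epoch that starts at $u_0$, repeated variation of constants gives
$$
\nu_u=\sum_{n\ge0}\int_{u_0<u_1<\cdots<u_n<u}\nu_{u_0}U_r(u_1-u_0)B(u_1)U_r(u_2-u_1)\cdots B(u_n)U_r(u-u_n)\,du_1\cdots du_n.
$$
The series is dominated by an exponential series, uniformly in $r\le0$. We may therefore pass to the limit, one epoch at a time, replacing each $U_r$ by $\Theta$. The limit $\nu^\infty$ starts each epoch from $(\lim\nu_{u_0})\Theta$ and solves $(\nu^\infty)'=\nu^\infty B(u)\Theta$. It lies in the range of $\Theta$, so it is determined by its entries at the states with two links.

Let $M_0$ be the initial pair of links. Suppose that $z$ places these links in demes $j$ and $j'$, and write $d_{jj'}=d_{z,M_0}$. We compute the entries of $d_{jj'}B(u)$ at the states with two links.

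- The term $\delta_{z,M_0}$ contributes independent migration of the two lineages, and killing at rate $\lambda_j\mathbf 1_{j=j'}$.
- The two terms with one link have coefficient $-1$. Each reaches a state with two links only by merging its two unlinked copies. Together they contribute $-(\lambda_j+\lambda_{j'})\delta_{z,M_0}$.
- The term without links contributes nothing.

A pulse preserves $M$ and moves the two lineages independently. Hence $\nu^\infty_u=\sum_{j,j'}\omega_u(j,j')\,d_{jj'}$, where $\omega_u$ is the law of two independent lineages killed at rate $\lambda_j+\lambda_{j'}+\lambda_j\mathbf 1_{j=j'}$. In particular, $\omega_s(i,i)=w_i(s)$.

Finally, a merger that makes $x$ coalesce leaves $y$ uncoalesced exactly when $|M|\le1$. Afterward, the copies of $y$ follow the one-locus process. Therefore
$$
k_r(s,i;t,l)=\lambda_i(s)\lambda_l(t)\sum_{z,M}\pi_s(z,M)\,h(z).
$$
The sum is over the states with $|M|\le1$ and both copies of $x$ in $i$. The factor $h(z)$ is the probability that the copies of $y$, started at time $s$ from their demes in $z$, are distinct and both in $l$ at time $t$. It does not depend on $r$, so the identity extends to all $r$.

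In the limit, only $d_{ii}$ contributes to this sum, and for it $h(z)=H_{il}(s,t)$. Its three terms with $|M|\le1$ have coefficients $-1,-1,+1$. This proves (3.3).

### 5.5. Proof of Proposition 4.1

We saw after Proposition 3.1 that $\rho=\tilde\rho$. Recombination distances therefore have the same meaning in both models.

Let $G$ have edges $e_1,\ldots,e_n$, and let $t_v$ be the color of the vertex $v$. First assume that all the $t_v$ are distinct. For each edge, take a pair of loci at recombination distance $r>0$. Assign to these loci the times of the two endpoints, giving the smaller time to the left locus. Place the pairs in order along the chromosome, with recombination distance $R_j$ between pairs $j-1$ and $j$. This defines a pattern $\mathbf t$ on a set $X$ of $2n$ loci. Its labelings are the choices of a deme $i_v\in D_{t_v}$ for each vertex.

Let $b_j$ be the number of endpoints of $e_j$ that belong to an earlier edge. Apply Theorem 3.1 as $R_n\to\infty$, then as $R_{n-1}\to\infty$, and so on. The time $t_v$ is shared in exactly $\deg v-1$ of these steps. Hence
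$$
\lim_{R_2\to\infty}\cdots\lim_{R_n\to\infty}\Big(\prod_{j=2}^nR_j^{2b_j}\Big)q_X(\mathbf t)=\sum_{(i_v)}\prod_v\big(2\lambda_{i_v}(t_v)\big)^{\deg v-1}\prod_{uv\in E(G)}k_r(t_u,i_u;t_v,i_v), \tag{5.4}
$$
where each edge is written with $t_u<t_v$.

The left-hand side is the same in the two models. The right-hand side is entire in $r$, so it too is the same in the two models for all $r$. Multiply it by $2^{|V(G)|-2n}\prod_{uv}(-e^{2rt_u})$ and let $r\to-\infty$. By (3.3) and (4.1), the limit is $Z(G,\Gamma_{\mathcal C})$.

This sum is continuous in the times $t_v$, as long as they are regular and adjacent vertices have different times. The equality therefore extends to test graphs in which nonadjacent vertices share a color.

### 5.6. Proof of Theorem 4.1

Equivalent models generate the same genealogies, and hence the same law of $\Xi$. Conversely, suppose that the laws of $\Xi$ on $[0,L]$ agree.

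*Step 1: From heterozygous sites to densities.* For disjoint intervals $I_1,\ldots,I_k\subset(0,L)$ and $\theta_1,\ldots,\theta_k\in[0,1]$,
$$
\mathbb E\prod_j(1-\theta_j)^{\Xi(I_j)}=\mathbb E\exp\Big(-\sum_j\theta_j\int_{I_j}T(x)\,dx\Big). \tag{5.5}
$$
These values of the Laplace transform determine the joint law of the integrals. Divide each integral by $|I_j|$ and shrink the intervals. By continuity in $L^1$, we obtain the law of $(T(x))_{x\in X}$ for every finite $X\subset(0,L)$. Thus the two models have the same $q_X(\mathbf t)$ for such $X$. These densities are entire in the gaps, so they agree for all $X$, and Proposition 4.1 applies.

*Step 2: Matching demes at finitely many times.* Let $F$ be a finite set of regular times. Choose $\varepsilon>0$ so small that the intervals $[s,s+\varepsilon]$, $s\in F$, are disjoint and consist of regular times. By (2.1), $H(s,s+\varepsilon)$ tends to the identity as $\varepsilon\downarrow0$. We may therefore also assume that these matrices are invertible in both models.

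Put $\mathcal C=F\cup(F+\varepsilon)$. The block of $K$ between the colors $s$ and $s+\varepsilon$ is $H(s,s+\varepsilon)$, multiplied on each side by a positive diagonal matrix. This block is invertible, so its rows are nonzero and distinct, and so are its columns. Hence $\Gamma_{\mathcal C}$ and $\tilde\Gamma_{\mathcal C}$ are reduced. By Lemma 4.1, there are bijections $\varphi_t:D_t\to\tilde D_t$, $t\in F$, that preserve $\lambda$ and $K$.

*Step 3: Matching demes at all regular times.* Consider the product, over regular $t$, of the finite sets of bijections $D_t\to\tilde D_t$. This space is compact. The families that preserve $\lambda$ and $K$ on a given finite set $F$ form a closed subset. By Step 2, these subsets have the finite intersection property. Some family $(\varphi_t)$ therefore preserves $\lambda$ and $K$ at all regular times. By (4.1),
$$
w_i(s)H_{il}(s,t)=\tilde w_{\varphi_s(i)}(s)\,\tilde H_{\varphi_s(i),\varphi_t(l)}(s,t).
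$$
Sum over $l$ and let $t\downarrow s$. The row sums of $H$ and $\tilde H$ tend to one, so $\varphi$ preserves $w$. Since $w>0$, it also preserves $H$.

*Step 4: Recovering migration.* Both $H(s,t)$ and $\tilde H(s,t)$ are close to the identity when $s$ and $t$ are near the same regular time. Hence $\varphi_t$ is constant on each interval of regular times. By (2.1), at a regular time $s$ and for $l\ne i$,
$$
m_{il}(s)=\lim_{h\downarrow0}\frac{\sqrt{H_{il}(s,s+h)}}h.
$$
At an irregular time $\tau>0$, the same bound gives
$$
P_{il}(\tau-,\tau+)=\lim_{h\downarrow0}\sqrt{H_{il}(\tau-h,\tau+h)}.
$$
Thus $\varphi$ preserves the migration rates and the transition matrices across irregular times. These determine $P(s,t)$ for all regular $s<t$.

Finally, $w_i(s)\to\mathbf 1_{i=o}$ as $s\downarrow0$. Hence $\varphi_s(o)=\tilde o$ for small $s$, and $P(0,t)$ is preserved as well. The models are equivalent.

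*Step 5: Singularity.* The preceding steps used only the expectations (5.5). If the models are not equivalent, one of these expectations, with $L=1$, must therefore differ between them. Fix the corresponding $I_j$ and $\theta_j$, and put
$$
U_n=\prod_j(1-\theta_j)^{\Xi(I_j+n)},\qquad \Phi_n=\mathbb E[U_n\mid T].
$$
In each model, $(U_n)$ is bounded and stationary. For $n\ge1$, conditional independence gives $\operatorname{Cov}(U_0,U_n)=\operatorname{Cov}(\Phi_0,\Phi_n)$.

Using Riemann sums, we can approximate $\Phi_0$ in $L^1$ by a $[0,1]$-valued function of finitely many indicators $\mathbf 1_{T(x)\le t}$, with $t$ regular. By stationarity, its translate approximates $\Phi_n$ equally well. By Lemma 3.1 and the Markov property, the two approximations become independent as $n\to\infty$. Hence $\operatorname{Cov}(U_0,U_n)\to0$.

The averages of the $U_n$ thus converge in probability to different constants under the two models. Along a subsequence they converge almost surely under both, which proves singularity.

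### 5.7. Proof of Lemma 4.1

Choose a number $\alpha_0$ larger than the total weight of every color class in either graph. To each color class of each graph, add one vertex with a zero row, weighted so that the class has total weight $\alpha_0$. The rows within a color class remain distinct. The sums $Z$ are unchanged, because test graphs have no isolated vertices.

For each color $c$, draw vertices $v_{c,1},v_{c,2},\ldots$ of that color independently, with probabilities $\alpha/\alpha_0$. Consider the random array
$$
\big(K(v_{c,n},v_{c',n'})\big)_{c\ne c',\ n,n'\ge1}.
$$
A monomial in its entries corresponds to a test graph $G$, and its expectation is $\alpha_0^{-|V(G)|}Z(G,\Gamma)$. The entries are bounded, so their moments determine their joint law. The arrays for $\Gamma$ and $\tilde\Gamma$ thus have the same law.

Almost surely, every vertex is drawn with limiting frequency $\alpha/\alpha_0$. On this event, two indices of the same color represent the same vertex exactly when their rows in the array agree. The array therefore determines the enlarged graph up to isomorphism: its vertices are the classes of equal rows within each color, its weights are given by their frequencies, and $K$ is given by the entries.

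Hence the two enlarged graphs are isomorphic. The added vertices are the only ones with zero rows, and deleting them proves the lemma.

### 5.8. Proof of Theorem 4.2

Assign each locus to one of the individuals, and follow only that individual's two copies of it. This gives the chain of Section 2.2 with a different initial state, which has two lineages for each individual used.

Step 1 of Section 5.6 still applies. Given the genealogy, counts of heterozygous sites in disjoint intervals are independent and Poisson, whichever individuals they come from. Lemma 3.1 allows any initial state, so Theorem 3.1 also holds. For a pair of loci assigned to individual $a$, Proposition 3.1 holds with $w$ replaced by the function $w^{(a)}$ defined from $o_a$.

In Section 5.5, assign both loci of the $j$th pair to an individual $a_j$. Multiply (5.4) by $\prod_j2^{a_j}$ and sum over all assignments. This proves Proposition 4.1 with
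$$
w_i(s)=\sum_{a=1}^n2^aw_i^{(a)}(s),
$$
which is positive on $D_s$. Steps 2–4 of Section 5.6 now apply as before. As $s\downarrow0$, $w_i(s)$ tends to $\sum_{a:\,o_a=i}2^a$. This number specifies which individuals were sampled in $i$, so $\varphi_s(o_a)=\tilde o_a$ for small $s$ and every $a$.

### 5.9. Proof of Proposition 4.2

Cai, Fürer and Immerman (1992) proved that, for every $d$, there are two nonisomorphic finite vertex-colored graphs that satisfy the same sentences of first-order logic with counting quantifiers and $d$ variables. Take such a pair with $d=2k+1$.

From each graph, build a model whose demes are the vertices together with a sampled deme $o$. The migration rate is one in both directions along each edge, and between $o$ and each vertex. All other migration rates are zero. Give distinct coalescence rates to $o$ and to the different colors, in the same way in both models, and take $\rho=1$. Migration is irreducible, so the mean coalescence time is finite and every deme is ancestral for $t>0$. An equivalence would give an isomorphism of the colored graphs. The models are therefore inequivalent.

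Define the *type* of a tuple of at most $2k$ vertices as the set of $d$-variable formulas that it satisfies. Only finitely many types occur in the two graphs, so each is singled out among them by one formula. The type of a tuple determines:

- the colors of its entries, and which entries are equal;
- the types obtained by permuting, deleting or repeating entries, up to length $2k$;
- the number of vertices that can be appended to give a prescribed type, up to length $2k$;
- the number of neighbors of a given entry that can replace it to give a prescribed type.

The last two items are expressed by counting quantifiers, using the spare variable.

Summarize a state of the $k$-locus chain by its partition, the set of its lineages in $o$, and the type of the tuple of positions of its other lineages, listed in a fixed order. By the list above, the total rate from a state to the states with a given summary depends only on the summary of the starting state. It is also the same in both models.

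The initial summaries agree, because the empty tuple has the same type in the two graphs. The summaries therefore form the same Markov chain in both models. The times $T(x_1),\ldots,T(x_k)$ are functions of its path, which completes the proof.
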